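\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbf F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Av}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

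\title{Coercivity and Gamma-convergence of the $p$-energy\\ of Sobolev maps into an arbitrary closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the Gamma-limit, as $p\to n^-$, of the rescaled $p$-energy of maps from an $(n+m)$-dimensional domain into a closed manifold $N$, with no assumption on the topology of $N$. Under an energy bound, the homotopy classes of the maps on generic $(n-1)$-spheres subconverge. The limit is carried by an $m$-rectifiable set, and the Gamma-limit is the integral over this set of a norm of the linking class. In all dimensions, such a result was known only for $(n-2)$-connected targets with abelian fundamental group.

When $\pi_1(N)$ acts trivially on $\pi_{n-1}(N)$, we obtain flat convergence of chains with coefficients in $\pi_{n-1}(N)$. For every target, the singularities of minimizers with suitable Dirichlet data converge to a solution of a homotopical Plateau problem.
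\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$ and $m\ge0$ be integers, let $d:=n+m$, and let $N\subset\R^\nu$ be a smooth closed connected manifold. This paper is about the limit as $p\to n^-$ of the energies
\[
\E_p(u,\Omega):=(n-p)\int_\Omega|\nabla u|^p\,dx,\qquad u\in W^{1,p}(\Omega;N),\quad \Omega\subset\R^d .
\]
This scaling detects the $m$-dimensional singularities of $u$.

For $N=\Sp^{n-1}$, Caselli, Freguglia and Picenni \cite{CFP} proved that the Jacobians of maps with bounded energy are compact in the flat topology, and that $\E_p$ $\Gamma$-converges to a multiple of the mass. Canevari, Le, Oliver-Bonafoux and Orlandi \cite{CLOO} obtained the corresponding theorem for $(n-2)$-connected targets with abelian fundamental group. Both works encode the singularities in a chain with abelian coefficients, and both use a retraction onto $N$ that is singular only in codimension $n$. For a general target neither tool is available.

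Our main result, Theorem~\ref{main}, holds for every $N$. In place of a chain, we use the homotopy classes of the map on the boundaries of $n$-simplices. Most of the work goes into proving rectifiability and polyhedral approximation for the limits of these objects, without being able to add or subtract them.

\subsection{Main result}

We introduce the necessary notions briefly; details are in Section~\ref{sec:def}. Let $\Pi$ be the set of free homotopy classes of maps $\Sp^{n-1}\to N$. The norm $\|\gamma\|$ of a class is the least total $n$-energy of finitely many maps on $\Sp^{n-1}$ into which $\gamma$ can be split. The set $\V$ of its values is locally finite. We denote by $\widehat\Pi$ the space obtained by adding one point at infinity to each infinite level set of the norm. Nothing is added if the orbits of $\pi_1(N)$ in $\pi_{n-1}(N)$ are finite.

Let $u\in W^{1,q}(\Omega;N)$ with $q>n-1$, and let $D$ be an $n$-simplex in $\R^d$. For almost every $z$ in $\Omega[D]:=\{z:D+z\subset\Omega\}$, the map $u$ is continuous on $\partial D+z$ and defines a class $c_u(D+z)\in\Pi$. We write $c_{u_k}\to c$ if, for every $D$, the functions $c_{u_k}(D+\cdot)$ converge in measure on $\Omega[D]$ to a function $c(D+\cdot)$ with values in $\widehat\Pi$. Any such limit is called a \emph{charge} in $\Omega$. In this definition the exponents $q_k>n-1$ are arbitrary and no energy bound is required.

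A finite measure $\mu$ on $\Omega$ \emph{dominates} $c$ if
\begin{equation}\label{eq:dom}
\int_A\|c(D+z)\|\,dz\le\int_D\mu(A+x)\,d\Ha^n(x)\qquad\text{for all $D$ and all Borel sets $A\subset\Omega[D]$}.
\end{equation}
The \emph{mass} $\mathbf M(c)\in[0,+\infty]$ is the infimum of $\mu(\Omega)$ over these measures.

\begin{teo}\label{main}
Let $n\ge2$ and $m\ge0$, let $\Omega\subset\R^{n+m}$ be a bounded open set with Lipschitz boundary, and let $N$ be any closed connected Riemannian manifold.
\begin{itemize}
\item[$(i)$] (Compactness and $\Gamma$-liminf inequality) If $p_k\to n^-$ and $u_k\in W^{1,p_k}(\Omega;N)$ satisfy $\sup_k\E_{p_k}(u_k,\Omega)<+\infty$, then a subsequence of $c_{u_k}$ converges to a charge $c$, and along it
\[
\liminf_{k\to+\infty}\E_{p_k}(u_k,\Omega)\ge\mathbf M(c).
\]
\item[$(ii)$] ($\Gamma$-limsup inequality) For every charge $c$ there are maps $u_p\in W^{1,p}(\Omega;N)$ such that $c_{u_p}\to c$ as $p\to n^-$ and $\limsup_{p\to n^-}\E_p(u_p,\Omega)\le\mathbf M(c)$, provided $\mathbf M(c)<+\infty$.
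\item[$(iii)$] (Structure of the limit) If $\mathbf M(c)<+\infty$, there is a least measure $|c|$ dominating $c$. It has the form $|c|=\vartheta\Ha^m\mres\Sigma$, where $\Sigma$ is $m$-rectifiable and $\vartheta:\Sigma\to\V\setminus\{0\}$. For $\Ha^m$-almost every $x\in\Sigma$ and every $D$,
\begin{equation}\label{eq:density}
\|c(x+r(D+z))\|\longrightarrow\vartheta(x)\,\mathbf 1_{\{(D+z)\cap T_x\Sigma\ne\varnothing\}}\qquad\text{in $L^1_{\rm loc}(\R^d,dz)$ as $r\to0^+$}.
\end{equation}
\end{itemize}
\end{teo}

Thus the $\Gamma$-limit is $\int_\Sigma\vartheta\,d\Ha^m$, where $\vartheta(x)$ is the norm of the class of small spheres linking $\Sigma$ at $x$. When $\Pi$ is a group, the theorem takes the following form. Here $\F_\Omega$ and $\M_\Omega$ are the flat norm and the mass in $\Omega$.

\begin{cor}\label{cor:flat}
Assume that $\pi_1(N)$ acts trivially on $G:=\pi_{n-1}(N)$, and endow $G$ with the norm $\|\cdot\|$. If $0<n-p\le1/(4m+4)$, then for every $u\in W^{1,p}(\Omega;N)$ there is a unique flat $m$-cycle $S(u)$ in $\Omega$, with coefficients in $G$, whose intersection index with almost every translate of every $n$-simplex is given by $c_u$. Moreover:
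\begin{itemize}
\item[$(i)$] If $p_k\to n^-$ and $\E_{p_k}(u_k,\Omega)$ is bounded, then a subsequence of $S(u_k)$ converges in $\F_\Omega$ to a cycle $S$, and along it $\liminf_k\E_{p_k}(u_k,\Omega)\ge\M_\Omega(S)$.
\item[$(ii)$] Let $S$ be a cycle of finite mass which is a flat limit of cycles of the form $S(u)$; every boundary is such a limit. Then there are $u_p\in W^{1,p}(\Omega;N)$ with $\F_\Omega(S(u_p)-S)\to0$ and $\limsup_{p\to n^-}\E_p(u_p,\Omega)\le\M_\Omega(S)$.
\end{itemize}
\end{cor}

A version with Dirichlet data, again for every $N$, is Theorem~\ref{thm:bvp}. It shows that the energy densities of minimizers converge to the measure $|c|$ of a mass-minimizing charge.

\begin{rem}
Suppose that $u$ is continuous outside a finite complex with $m$-simplices $\sigma\subset\overline\Omega$, and that it has class $\gamma_\sigma$ around $\sigma$. Then \eqref{eq:dom} and \eqref{eq:density} give $\mathbf M(c_u)=\sum_\sigma\|\gamma_\sigma\|\Ha^m(\sigma\cap\Omega)$.

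For $N=\Sp^{n-1}$ one has $\|k\|=(n-1)^{n/2}\Ha^{n-1}(\Sp^{n-1})|k|$, and $S(u)$ is the normalized Jacobian. So Corollary~\ref{cor:flat} recovers the main theorem of \cite{CFP}. Among the new cases are all simply connected targets, $\R\mathrm P^2$ with $n=3$, and the quotients of $SO(3)$ by non-abelian finite subgroups with $n=2$.
\end{rem}

\begin{rem}
Let $N=\Sp^2$ and $n=4$. If $f:\Sp^3\to\Sp^2$ has Hopf invariant $k$ and pulls back the area form to $d\alpha$, then
\[
\int|\nabla f|^4\ge4\int|d\alpha|^2\ge8\Bigl|\int\alpha\wedge d\alpha\Bigr|=128\pi^2|k|,
\]
with equality for the Hopf map (cf.\ \cite{Ri}). Hence the $\Gamma$-limit is $128\pi^2$ times the mass of an integral cycle of codimension four. Unlike in \cite{CFP}, this cycle need not be a boundary. An example is the singular set of $[z_0:z_1:z_2]\mapsto[z_0:z_1]$, extended to a tubular neighborhood of $\mathbb C\mathrm P^2$ in $\R^8$.
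\end{rem}

\begin{rem}
Compactness can fail in $\Pi$ itself. Let $n=2$, $m=0$, and let $N$ be a surface of genus two, so that $\pi_1(N)$ retracts onto a free subgroup $\langle\alpha,\beta\rangle$. For each $j$ there is a map with two point singularities, of classes $\alpha$ and $\alpha^{-1}$, whose class around both is $\alpha\beta^j\alpha^{-1}\beta^{-j}$. The limit of its energy can be bounded independently of $j$, while these classes are pairwise distinct. A diagonal sequence has no limit with values in $\Pi$.
\end{rem}

\subsection{Motivation and related works}

\subsubsection{The Ginzburg-Landau framework}

The model for this theory is the work of Jerrard and Soner \cite{JS} and of Alberti, Baldo and Orlandi \cite{ABO}. Canevari and Orlandi \cite{CO1,CO2} extended it to $(n-2)$-connected vacuum manifolds with abelian fundamental group. Arbitrary vacuum manifolds were treated in the plane by Monteil, Rodiac and Van Schaftingen \cite{MRV}, whose singular energy is, up to normalization, the norm used here. For minimizers in higher dimension, see the recent papers of Canevari, Fu and Wang \cite{CFW1,CFW2}.

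\subsubsection{The \texorpdfstring{$p$}{p}-energy framework}

The limit $p\to n^-$ was first studied for sphere-valued minimizers \cite{HL95,HLW}. As reported in \cite{CFP}, compactness and the lower bound for closed domains also appear in Stern's thesis \cite{St}. Beyond the targets of \cite{CLOO}, the results we know concern $n=2$. Van Schaftingen and Van Vaerenbergh \cite{VV} treated any target when $m=0$. Bulanyi, Van Schaftingen and Van Vaerenbergh \cite{BVV} treated minimizers when $m=1$ and $\pi_1(N)$ is finite, and arrived at a homotopical Plateau problem for networks. In those settings they also obtain information, such as convergence of the maps, which we do not address.

\subsubsection{Topological singularities}

Homotopy classes on generic skeleta go back to White \cite{Wh88} and Hang and Lin \cite{HaLi}. Singular chains with coefficients in a homotopy group are due to Pakzad and Rivi\`ere \cite{PR}. Describing a limit through its generic slices is the idea behind the scans of Hardt and Rivi\`ere \cite{HR}, and behind the zero-dimensional intersection chains of Canevari and Orlandi \cite{CO3}. The latter paper assumes that $\pi_1(N)$ acts trivially, and asks what should replace chains otherwise.

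We also borrow the ball construction of Jerrard and Sandier \cite{Je,Sa}, the use of the structure theorem in \cite{FF}, randomly translated grids \cite{Wh99,ABO}, and the conical dipoles of \cite{ABO03}. The new points are the domination inequality \eqref{eq:dom} and the proof that it suffices, with no group structure, for rectifiability and for approximation with the sharp constant.

\subsection{Organization of the paper}

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:zero} proves an energy estimate on a single $n$-cell. Section~\ref{sec:struct} contains the rectifiability and approximation results. In Section~\ref{sec:proof} we prove Theorem~\ref{main}, its Dirichlet version, and Corollary~\ref{cor:flat}. One lemma is proved in the Appendix.

\section{Definitions and notation}\label{sec:def}

\subsection{Homotopy classes and their norm}

We write $0$ for the trivial class. A \emph{resolution} of $\gamma\in\Pi$ is a finite list $(\gamma_i)$ with the following property. There is a continuous map into $N$, defined on a closed $n$-ball with finitely many disjoint balls removed, which has class $\gamma$ on the outer sphere and $\gamma_i$ on the inner ones. Equivalently, $\gamma$ is represented by a product in $\pi_{n-1}(N)$ of representatives of the $\gamma_i$. We set
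\[
e_p(\gamma):=\inf\Bigl\{\int_{\Sp^{n-1}}|\nabla f|^p:f\in\gamma\text{ Lipschitz}\Bigr\},\qquad
\|\gamma\|_p:=\inf\Bigl\{\sum_ie_p(\gamma_i):(\gamma_i)\text{ resolves }\gamma\Bigr\},
\]
and $\|\gamma\|:=\|\gamma\|_n$. These quantities do not change when the orientation of the sphere is reversed. Gluing perforated balls shows that $\|\gamma\|_p\le\sum_i\|\gamma_i\|_p$ for every resolution.

\begin{lemma}\label{lem:norm}
There are $a,C>0$, depending on $n$ and $N$, such that the following hold for $p\in[n-\frac12,n]$.
\begin{itemize}
\item[$(i)$] $\|\gamma\|_p\ge a$ if $\gamma\ne0$. For each $\Lambda$, only finitely many classes satisfy $e_p(\gamma)\le\Lambda$ for some such $p$. Hence $\Pi$ is countable, the infimum defining $\|\gamma\|$ is attained, and $\V$ is locally finite.
\item[$(ii)$] Given $\Lambda,\delta>0$, if $p$ is close enough to $n$, then $\|\gamma\|_p\le\Lambda$ implies $\|\gamma\|\le\|\gamma\|_p+\delta$.
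\item[$(iii)$] $\|\gamma\|\le C\|\gamma\|_p^{1/(1-n+p)}$.
\end{itemize}
\end{lemma}

We regard the level sets of the norm as discrete spaces. The space $\widehat\Pi$ is their disjoint union, with the infinite ones replaced by their one-point compactifications. We give it a compatible metric $\rho\le1$ for which different levels are at distance $1$. It is complete, and the norm extends to a locally constant function on it. If the orbits of $\pi_1(N)$ are finite, then so is each level, by $(i)$.

\subsection{Charges}

An \emph{$n$-simplex} is an ordered tuple $D=(x_0,\dots,x_n)$ of points of $\R^d$, possibly affinely dependent. We identify it with the affine map that it defines on the standard simplex $\Delta^n$, and with the image of this map. We set $\mathsf d(D,D'):=\max_j|x_j-x_j'|$.

Let $u\in W^{1,q}(\Omega;N)$ with $q>n-1$, taken in its precise representative, and let $f$ be a piecewise affine map from a finite complex into $\R^d$. By the theorems of Fubini and Morrey, for almost every admissible $z$ the map $u\circ(f+z)$ is $W^{1,q}$ on each simplex, has compatible traces, and is continuous on the $(n-1)$-skeleton. This defines $c_u$. It also shows that strong convergence in $W^{1,q}$ implies $c_{u_k}\to c_u$. If $\Ha^n(D)=0$, then $u$ is continuous on almost every translate of the convex set $D$, and so $c_u(D+\cdot)=0$.

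Suppose that the complex is a triangulation of $\Sp^{n-1}\times[0,1]$, and let $S_i$ be the images of its $n$-simplices. Let $\gamma_0,\gamma_1$ be the classes of $u\circ(f+z)$ on the two ends. Removing a ball from each $n$-simplex, we see that
\begin{equation}\label{eq:prism}
\bigl|\|\gamma_0\|-\|\gamma_1\|\bigr|\le\sum_i\|c_u(S_i+z)\|,\qquad\text{and $\gamma_0=\gamma_1$ if this sum vanishes}.
\end{equation}
We apply this in particular to the \emph{prism} between two simplices $D$ and $D'$, that is, to the standard triangulation of $\partial\Delta^n\times[0,1]$. Then each $S_i$ lies in $H:=\conv(D\cup D')$ and has an edge $[x_j,x_j']$, so $\sum_i\Ha^n(S_i)\le C(\diam H)^{n-1}\mathsf d(D,D')$. In this case \eqref{eq:prism} passes to the limit and holds for every charge. If $\mu$ dominates $c$ and $A+H\subset\Omega$, we deduce
\begin{multline}\label{eq:BV}
\int_A\Bigl(\bigl|\|c(D+z)\|-\|c(D'+z)\|\bigr|+\rho\bigl(c(D+z),c(D'+z)\bigr)\Bigr)dz\\
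\le C(\diam H)^{n-1}\,\mathsf d(D,D')\,\mu(A+H).
\end{multline}
In particular $\|c(D+\cdot)\|\in BV_{\rm loc}$, and a charge of finite mass is determined by the simplices with rational vertices.

\subsection{Grids and collars}

Fix a $\Z^d$-periodic triangulation $\T$ of $\R^d$ that subdivides the unit cubes. Let $F_1,\dots,F_J\subset[0,1]^d$ represent its $n$-faces modulo $\Z^d$. We write $\T_{\ell,z}:=z+\ell\T$, and $\Av$ for the average over $z\in[0,\ell)^d$. Thus $\Av\sum_{y\in z+\ell\Z^d}g(y)=\ell^{-d}\int g$. If $\mu$ dominates $c$, $Y\Subset\Omega$, and $\ell$ is small, then \eqref{eq:dom} gives
\begin{equation}\label{eq:rough}
\Av\,\ell^m\sum_{F\cap Y\ne\varnothing}\|c(F)\|\le C\mu\bigl(\{\dist(\cdot,Y)\le C\ell\}\bigr).
\end{equation}
Here and below, $F$ runs over $n$-faces of $\T_{\ell,z}$.

For $\Omega'\Subset\Omega$, let $K=K(\Omega')$ be the complex generated by the $d$-simplices of $\T_{\ell,z}$ that meet $\overline{\Omega'}$. Choose a \emph{center} $b_\tau\in\tau$ for each simplex $\tau$ of $K$. A \emph{flag} is a chain $F\subset\tau_1\subset\dots\subset\tau_m$ in $K$ with $\dim\tau_i=n+i$. Its \emph{dual simplex} is $\sigma=\conv(b_F,b_{\tau_1},\dots,b_{\tau_m})$. We let $|F^*|$ be the sum of $\Ha^m(\sigma)$ over the flags that start at $F$. Whatever the centers are, $|F^*|\le C\ell^m$.

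Finally, let $\Phi_t$ be the flow of a smooth compactly supported vector field that points out of $\Omega$ and is uniformly transversal to $\partial\Omega$. For some $t_0>0$, the map $(x,t)\mapsto\Phi_t(x)$ is a bi-Lipschitz parametrization of a neighborhood of $\partial\Omega$ by $\partial\Omega\times[-t_0,t_0]$; see \cite{HMT}. The sets $\Omega_t:=\Phi_t(\Omega)$ satisfy $\Omega_s\Subset\Omega_t$ for $s<t$.

\section{The zero-dimensional estimate}\label{sec:zero}

The next result is a form of the ball construction, close to the lower bounds of \cite{VV,CLOO}.

\begin{teo}\label{teo:zero}
Let $D\subset\R^n$ be a compact convex polytope with nonempty interior. There is $C=C(D,N)$ with the following property. Let $p=n-\ep$ with $\ep\in(0,\frac12]$, and let $u\in W^{1,p}(D;N)$ have a trace in $W^{1,p}(\partial D)$, of class $\gamma$. Then
\[
\|\gamma\|_p\le X\Bigl(\frac{CX}{\ep}\Bigr)^{\frac{\ep}{1-\ep}},\qquad\text{where}\quad X:=\ep\int_D|\nabla u|^p+C\ep^2\int_{\partial D}|\nabla u|^p .
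\]
\end{teo}

\begin{proof}
Assume that $\gamma\ne0$ and that the origin is interior to $D$. Extend $u$ by $u(\lambda x):=u(x)$ for $x\in\partial D$ and $\lambda\ge1$. By \cite[Theorem~2]{Be}, on a large ball $u$ is a strong limit of $N$-valued maps $u_j$ that are smooth outside finite sets. For almost every $\lambda>1$ close to $1$, a subsequence also converges in $W^{1,p}(\partial(\lambda D))$, hence uniformly there. So it suffices to prove the estimate for the maps $u_j(\lambda\,\cdot)$, and then to let $j\to+\infty$ and $\lambda\to1$.

We may therefore assume that the extended map $u$ is locally Lipschitz outside a finite subset of the interior of $D$. If $D_\ep$ is the $\ep$-neighborhood of $D$, then $\E_p(u,D_\ep)\le X$. Define $s_*$ by $s_*(as_*)^{-\ep}X=\ep/4$.

For $s\in[0,s_*]$ we construct a finite family of disjoint closed balls that covers the singular points, with each ball containing at least one of them. Let $\gamma_B$ be the class of $u$ on spheres slightly larger than a ball $B$ of the family, and let $r_B\ge0$ be the radius of $B$. We require that, for $s>0$,
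\begin{equation}\label{eq:balls}
r_B\ge s\|\gamma_B\|_p\qquad\text{and}\qquad\E_p(u,B)\ge r_B\,a^\ep s^{\ep-1}.
\end{equation}
At $s=0$ the balls are the singular points. As $s$ increases, a ball keeps its radius until $r_B=s\|\gamma_B\|_p$, and then it grows according to this formula. For a ball at rest, \eqref{eq:balls} persists because $s^{\ep-1}$ decreases. For a growing ball we have $\int_{\partial B}|\nabla u|^p\ge r_B^{\ep-1}\|\gamma_B\|_p$, so
\[
\frac{d}{ds}\E_p(u,B)\ge\ep\|\gamma_B\|_p^{1+\ep}s^{\ep-1}\ge\frac d{ds}\bigl(\|\gamma_B\|_p\,a^\ep s^\ep\bigr),
\]
and again \eqref{eq:balls} persists. When two balls meet, we replace them by a ball that contains both and whose radius is the sum of their radii. We repeat this until the family is disjoint. Subadditivity of $\|\cdot\|_p$ preserves \eqref{eq:balls}, and there are only finitely many mergers.

As long as the balls lie in $D_\ep$, \eqref{eq:balls} gives $\sum r_B\le s(as)^{-\ep}X\le\ep/4$. The total radius is continuous in $s$ and every ball meets $D$, so the balls never leave $D_\ep$. At $s=s_*$ we obtain
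\[
\|\gamma\|_p\le\sum_B\|\gamma_B\|_p\le\frac{\ep}{4s_*}=X(as_*)^{-\ep}.
\]
Since $(as_*)^{1-\ep}=a\ep/(4X)$, this is the claim.
\end{proof}

Combining this with Lemma~\ref{lem:norm} gives the following.

\begin{cor}\label{cor:zero}
In the setting of Theorem~\ref{teo:zero}, let $Y:=\ep\int_D|\nabla u|^p+\ep\int_{\partial D}|\nabla u|^p$.
\begin{itemize}
\item[$(i)$] Given $\Lambda,\delta>0$, if $\ep$ is small enough and $Y\le\Lambda$, then $\|\gamma\|\le\E_p(u,D)+\delta$.
\item[$(ii)$] Given $\beta>1$, if $(1-\ep)^{-2}\le\beta$, then $\|\gamma\|\le C(D,N,\beta)\,Y^\beta$.
\end{itemize}
\end{cor}

\begin{proof}
Part $(i)$ follows from $X\le\E_p(u,D)+C\ep\Lambda$, from $\ep^{\ep}\to1$, and from Lemma~\ref{lem:norm}$(ii)$. For $(ii)$, the theorem and Lemma~\ref{lem:norm}$(iii)$ give $\|\gamma\|\le CY^{(1-\ep)^{-2}}$. In particular $Y$ is bounded below when $\gamma\ne0$, so the exponent can be increased.
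\end{proof}

\section{Rectifiability and polyhedral approximation of charges}\label{sec:struct}

Throughout this section, $c$ is a charge in $\Omega$ dominated by a finite measure $\mu$. We set $\mu_{x,r}(A):=r^{-m}\mu(x+rA)$.

\begin{lemma}\label{lem:blowup}
Suppose that $\mu_{x,r}\rightharpoonup\theta\Ha^m\mres T$ as $r\to0^+$, where $\theta\ge0$ and $T$ is an $m$-plane through the origin. Then there is $\vartheta\in\V\cap[0,\theta]$ such that, for every $D$,
\[
w_r(D+z):=\|c(x+r(D+z))\|\longrightarrow\vartheta\,\mathbf 1_{\{(D+z)\cap T\ne\varnothing\}}\qquad\text{in }L^1_{\rm loc}(\R^d,dz).
\]
\end{lemma}

\begin{proof}
The functions $w_r$ satisfy \eqref{eq:dom} and \eqref{eq:BV} with $\mu_{x,r}$ in place of $\mu$. They are therefore bounded in $BV_{\rm loc}$, and equicontinuous in $D$ with values in $L^1_{\rm loc}$. So every sequence $r\to0$ has a subsequence along which $w_r(D+\cdot)\to w(D+\cdot)$ in $L^1_{\rm loc}$ for all $D$. The limit takes values in $\V$, satisfies the prism inequality, and satisfies \eqref{eq:dom} with the measure $\theta\Ha^m\mres T$. In particular $w(D+z)=0$ for almost every $z$ such that $D+z$ misses $T$. If $D\subset T^\perp$, then also $w(D+\cdot)\le\theta$.

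Let $\mathcal O$ be the open set of simplices whose projection onto $T^\perp$ is nondegenerate and contains the origin in its interior. For each $D$ and almost every $z$, either $D+z$ misses $T$ or $D+z\in\mathcal O$. Let $D\in\mathcal O$, let $D'$ be close to $D$, and let $z$ be small. The simplices of the prism between $D+z$ and $D'+z$ miss $T$, so $w(D+z)=w(D'+z)$ for almost every such $z$. Hence $w(D+\cdot)$ is almost everywhere constant near the origin, and this constant is a locally constant function of $D\in\mathcal O$. The set $\mathcal O$ has two components. They are exchanged by a transposition of the vertices, which does not affect $w$. So there is a single constant $\vartheta\in\V\cap[0,\theta]$.

It remains to see that $\vartheta$ does not depend on the subsequence. Fix $D\in\mathcal O$ and a small ball $B$ around the origin. By \eqref{eq:BV}, the average of $w_r(D+\cdot)$ over $B$ is continuous in $r>0$, so its cluster values as $r\to0$ form an interval. They all belong to the discrete set $\V$, hence there is only one.
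\end{proof}

We now decompose $\mu$, using standard facts from \cite{Ma}. The Borel set $E$ of points where $\mu$ has positive upper $m$-density is $\sigma$-finite for $\Ha^m$. Write it as a disjoint union $E=E_0\cup Z$, where $E_0$ is countably $m$-rectifiable, $\mu\mres E_0=\theta\Ha^m\mres E_0$, and $Z$ is purely $m$-unrectifiable. The part of $\mu\mres E$ that is singular with respect to $\Ha^m$ is carried by $Z$. After moving an $\Ha^m$-null set into $Z$, we have
\[
\mu_{x,r}\rightharpoonup\theta(x)\Ha^m\mres T_x\quad\text{with }\theta(x)>0,\qquad\text{for every }x\in E_0 .
\]
The Besicovitch--Federer theorem \cite[Theorem~18.1]{Ma} states that almost every orthogonal projection of $Z$ onto an $m$-plane is $\Ha^m$-null. That is,
\begin{equation}\label{eq:BF}
Z+P\text{ is Lebesgue null for almost every $n$-plane }P.
\end{equation}
When $m=0$, the set $E_0$ consists of the atoms of $\mu$, and $Z=\varnothing$.

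Lemma~\ref{lem:blowup} defines a Borel function $\vartheta\le\theta$ on $E_0$. We set $\Sigma:=\{x\in E_0:\vartheta(x)>0\}$. Then $a\Ha^m(\Sigma)\le\mu(\Omega)$, and \eqref{eq:density} holds.

\begin{prop}\label{prop:least}
Every finite measure $\tilde\mu$ that dominates $c$ satisfies $\tilde\mu\ge\vartheta\Ha^m\mres\Sigma$.
\end{prop}

\begin{proof}
Let $\tilde\theta$ be the density of the absolutely continuous part of $\tilde\mu$ with respect to $\Ha^m\mres\Sigma$. For $\Ha^m$-almost every $x\in\Sigma$ we have $\tilde\mu_{x,r}\rightharpoonup\tilde\theta(x)\Ha^m\mres T_x$. Lemma~\ref{lem:blowup}, applied to $\tilde\mu$, gives $\vartheta(x)\le\tilde\theta(x)$.
\end{proof}

The next proposition is the core of the paper. If the centers are the barycenters, the dual simplices form a staircase around $\Sigma$, and a constant factor is lost. We avoid this loss by placing the centers on $C^1$ manifolds that cover most of $\Sigma$.

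\begin{prop}\label{prop:grid}
After a rotation of the coordinates, the following holds for all $\Omega'\Subset\Omega$ and $\eta>0$. There are arbitrarily small $\ell>0$, each with a measurable function $X\ge0$ on $[0,\ell)^d$, such that
\[
\Av X\le\int_\Sigma\vartheta\,d\Ha^m+\eta,
\]
and such that, for almost every $z$, there are centers in the relative interiors of the simplices of $K=K(\Omega')$ for which
\[
\sum_{F\in K}\|c(F)\|\,|F^*|\le X(z).
\]
\end{prop}

\begin{proof}
By \eqref{eq:BF}, we can rotate so that $Z+P$ is null for the direction $P$ of each face $F_j$. For $D=\ell F_j$, the contribution of $\mu\mres Z$ to the right-hand side of \eqref{eq:dom} is then singular with respect to Lebesgue measure. Hence \eqref{eq:dom} holds for these simplices with $\mu':=\mu\mres(\Omega\setminus Z)$ in place of $\mu$.

Choose finitely many disjoint compact sets $\Sigma_i\subset\Sigma$ with $\mu(\Sigma\setminus\bigcup_i\Sigma_i)<\eta$. We may require that $\vartheta$ equals a constant $\vartheta_i$ on $\Sigma_i$, and that $\Sigma_i$ lies in a $C^1$ submanifold of dimension $m$ whose tangent plane at each $x\in\Sigma_i$ is $T_x$. In this submanifold take a compact neighborhood $M_i$ of $\Sigma_i$ and a compact neighborhood $M_i'$ of $M_i$. We take the $M_i$ pairwise disjoint and such that
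\[
\sum_i\vartheta_i\Ha^m(M_i)\le\int_\Sigma\vartheta\,d\Ha^m+\eta .
\]
For an $n$-simplex $F$, let $\alpha(F)$ be the sum of the $\vartheta_i$ such that $F$ meets $M_i$. We let $\ell\to0$ along a sequence.

\smallskip\noindent\emph{Step 1: the excess is small.} We claim that, with $C=C(d)$,
\begin{equation}\label{eq:excess}
\limsup_{\ell\to0}\ \Av\,\ell^m\sum_{F\in K}\bigl(\|c(F)\|-\alpha(F)\bigr)_+\le C\eta .
\end{equation}
Fix $j$, and set $h_\ell(y):=\ell^{-n}\bigl(\|c(\ell F_j+y)\|-\alpha(\ell F_j+y)\bigr)_+$ for $y\in\Omega[\ell F_j]$, and $h_\ell:=0$ elsewhere. It suffices to show that $\limsup\int h_\ell\le C\eta$. Let $r_0:=2\sqrt d$. We first prove that
\begin{equation}\label{eq:pointwise}
\int_{B_{r_0\ell}(x)}h_\ell\le o(1)\,\mu\bigl(B_{3r_0\ell}(x)\bigr)\qquad\text{for every }x\in\Omega\setminus\Bigl(Z\cup\Bigl(\Sigma\setminus\bigcup_i\Sigma_i\Bigr)\Bigr).
\end{equation}

If $x\in E_0$, then $\mu(B_{3r_0\ell}(x))$ is comparable to $\ell^m$, and the integral equals
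\[
\ell^m\int_{B_{r_0}}\bigl(w_\ell(F_j+y)-\alpha(x+\ell(F_j+y))\bigr)_+dy .
\]
By Lemma~\ref{lem:blowup} this is $o(\ell^m)$ if $\vartheta(x)=0$. The same is true if $x\in\Sigma_i$. Indeed, for almost every $y$ such that $F_j+y$ meets $T_x$, the intersection is transversal and interior, so $x+\ell(F_j+y)$ meets $M_i$ for small $\ell$.

If $x\notin E$, then $\delta:=\mu_{x,\ell}(B_{3r_0})\to0$. By \eqref{eq:dom} and \eqref{eq:BV}, the function $f(y):=\|c(x+\ell(F_j+y))\|$ has norm at most $C\delta$ in $BV(B_{r_0})$. It takes no value in $(0,a)$, so $|\{f\ne0\}\cap B_{r_0}|\le C\delta/a$. The inequalities of H\"older and Sobolev give $\int_{B_{r_0}}f\le C\delta^{1+1/d}$, which proves \eqref{eq:pointwise}.

By Egorov's theorem, \eqref{eq:pointwise} is uniform on a compact set $Y\subset\Omega$ with $\mu'(\Omega\setminus Y)<2\eta$. Take a maximal $(r_0\ell/2)$-separated subset of $Y$. The balls of radius $r_0\ell$ around its points cover all $y$ for which $\ell F_j+y$ meets $Y$, and the tripled balls have bounded overlap. These $y$ therefore contribute $o(1)\mu(\Omega)$ to $\int h_\ell$. By \eqref{eq:dom} for $\mu'$, the other $y$ contribute at most $C\mu'(\Omega\setminus Y)$. This proves \eqref{eq:excess}.

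\smallskip\noindent\emph{Step 2: the area of the dual simplices.} For small $\ell$, no simplex meets two of the $M_i$. We choose $b_\tau\in\tau\cap M_i$ if this set is nonempty for some $i$, and we take the barycenter otherwise.

Fix $i$ and $\delta>0$. Call a $d$-simplex $Q$ that meets $M_i$ \emph{bad} if its $(n-1)$-skeleton is within distance $\delta\ell$ of $M_i'$. Let $\mathcal B_i(z)$ be the number of bad simplices. The set $M_i'$ is covered by $C(\delta\ell)^{-m}$ balls of radius $\delta\ell$. The translations that bring a given $(n-1)$-face within $\delta\ell$ of one such ball have measure at most $C\ell^{n-1}(\delta\ell)^{m+1}$. Hence
\begin{equation}\label{eq:bad}
\Av\,\ell^m\mathcal B_i\le C\delta,\qquad\text{with $C$ independent of $\delta$ and $\ell$}.
\end{equation}

Let $Q$ meet $M_i$ and not be bad. Consider the flags ending at $Q$ whose first face meets $M_i$. We claim that their dual simplices have total area at most
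\begin{equation}\label{eq:area}
\Ha^m(M_i'\cap\operatorname{int}Q)+o(\ell^m),
\end{equation}
uniformly in $Q$ and $z$. Otherwise, rescale a sequence of counterexamples to unit size. Along a subsequence, $Q$ is fixed, the set of its faces that meet $M_i$ is fixed, and the centers converge. Moreover, the rescaled $M_i'$ converge locally in $C^1$ to an affine $m$-plane $T$ that meets $Q$ and misses its $(n-1)$-skeleton.

At most $m$ barycentric coordinates of $Q$ vanish at any point of $Q\cap T$. So at each vertex of the polytope $Q\cap T$ exactly $m$ of them vanish, and these are independent on $T$. It follows that $Q\cap T$ is a simple $m$-dimensional polytope and that $\Ha^m(\partial Q\cap T)=0$. Also, $\tau\mapsto\tau\cap T$ is a bijection from the faces of $Q$ that meet $T$ onto the nonempty faces of $Q\cap T$, and it lowers the dimension by $n$.

For the flags under consideration, each limit center lies in the corresponding face $\tau\cap T$. The limit simplices are therefore among those of a possibly degenerate barycentric subdivision of $Q\cap T$. Their total area is at most $\Ha^m(Q\cap T)$, which is the limit of the rescaled $\Ha^m(M_i'\cap\operatorname{int}Q)$. This contradiction proves the claim.

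Only $O(\ell^{-m})$ simplices meet $M_i$, and their union shrinks to the compact set $M_i$. Summing \eqref{eq:area}, we get, uniformly in $z$,
\[
\sum_{F\in K,\ F\cap M_i\ne\varnothing}|F^*|\le\Ha^m(M_i)+o(1)+C\ell^m\mathcal B_i .
\]

\smallskip\noindent\emph{Step 3: conclusion.} For small $\ell$, the sum $\sum_{F\in K}\|c(F)\||F^*|$ is strictly less than
\[
X:=\sum_i\vartheta_i\bigl(\Ha^m(M_i)+C\ell^m\mathcal B_i\bigr)+C\ell^m\sum_{F\in K}\bigl(\|c(F)\|-\alpha(F)\bigr)_++\eta .
\]
This remains true after we move the centers slightly into the relative interiors. If we choose $\delta$ and then $\ell$ small, \eqref{eq:excess} and \eqref{eq:bad} give $\Av X\le\int_\Sigma\vartheta\,d\Ha^m+C(d)\eta$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of the main result in general dimension and codimension}\label{sec:proof}

\subsection{Compactness and lower bound}

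\begin{prop}\label{prop:cpt}
Let $p_k\to n^-$ and $u_k\in W^{1,p_k}(\Omega;N)$. Suppose that the measures $\mu_k:=(n-p_k)|\nabla u_k|^{p_k}dx$ satisfy $\mu_k(\Omega)\le\Lambda$ and converge weakly in $\Omega$ to $\mu$. Then a subsequence of $c_k:=c_{u_k}$ converges, and $\mu$ dominates its limit.
\end{prop}

\begin{proof}
For a nondegenerate $D$, set $f_k(z):=(n-p_k)\int_{D+z}|\nabla u_k|^{p_k}d\Ha^n$. By Fubini's theorem,
\begin{equation}\label{eq:fk}
\int_Af_k\,dz=\int_D\mu_k(A+x)\,d\Ha^n(x)\le\Lambda\Ha^n(D)\qquad\text{for }A\subset\Omega[D].
\end{equation}
The analogous integrals over $\partial D+z$ are also bounded in $L^1(\Omega[D])$. Corollary~\ref{cor:zero}$(i)$ and Chebyshev's inequality then show that
\begin{equation}\label{eq:inmeasure}
\bigl(\|c_k(D+\cdot)\|-f_k\bigr)_+\to0\quad\text{in measure}.
\end{equation}
Hence, for every $D$ and every $\lambda>0$,
\begin{equation}\label{eq:tight}
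\limsup_k\bigl|\{z:\|c_k(D+z)\|\ge\lambda\}\bigr|\le2\Lambda\Ha^n(D)/\lambda .
\end{equation}
We apply this with $\lambda=a$ to the simplices of a prism, and use \eqref{eq:prism}. For $A\Subset\Omega[D]$ and $D'$ close to $D$, we obtain
\begin{equation}\label{eq:equi}
\limsup_k\bigl|\{z\in A:c_k(D+z)\ne c_k(D'+z)\}\bigr|\le C\,\mathsf d(D,D'),
\end{equation}
where $C$ is locally bounded in $D$.

Let $g_k(z)$ be the indicator of $c_k(D+z)\in\Pi'$, where $\Pi'$ is either a single class or a level set of the norm. Let $\varphi_\delta$ be a mollifier at scale $\delta$. By \eqref{eq:equi} with $D'=D+h$ and by Fatou's lemma in $h$,
\[
\limsup_k\|g_k-g_k*\varphi_\delta\|_{L^1(A)}\le C\delta .
\]
So $(g_k)$ is precompact in $L^1_{\rm loc}$. Pass to a subsequence along which $g_k$ converges almost everywhere, for the countably many choices of $\Pi'$ and of $D$ with rational vertices.

By \eqref{eq:tight}, for almost every $z$ the norm of $c_k(D+z)$ is eventually constant. The class itself is either eventually constant or leaves every finite set. In both cases it converges in $\widehat\Pi$. By \eqref{eq:equi}, the sequence $c_k(D+\cdot)$ is then Cauchy in measure for every $D$. So $c_k\to c$ for some charge $c$.

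By \eqref{eq:inmeasure}, $\min\{\|c_k(D+\cdot)\|,f_k\}$ converges in measure to $\|c(D+\cdot)\|$. For $0\le\varphi\in C_c(\Omega[D])$, Fatou's lemma and \eqref{eq:fk} give
\[
\int\varphi(z)\|c(D+z)\|\,dz\le\lim_k\int\varphi f_k\,dz=\int_D\int\varphi(y-x)\,d\mu(y)\,d\Ha^n(x).
\]
This is equivalent to \eqref{eq:dom}.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

Suppose that the centers of $K$ lie in the relative interiors. A map $v$ on the $n$-skeleton $K^{(n)}$ has a \emph{cone extension} to $K$. It is defined by induction on $\dim\tau>n$, by setting $v(b_\tau+s(y-b_\tau)):=v(y)$ for $y\in\partial\tau$ and $0<s\le1$.

To each flag we associate the simplex $L:=\conv(b_{\tau_1},\dots,b_{\tau_m})$ and the \emph{block} $R:=\conv(F\cup L)$. The blocks tile $K$, and on $R$ the cone extension is given by
\begin{equation}\label{eq:cone}
v((1-s)y+sl)=v(y),\qquad y\in F,\quad l\in L,\quad 0\le s<1 .
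\end{equation}
The union $L_K$ of all the $L$ is a polyhedron of dimension $m-1$ that is disjoint from $K^{(n)}$. If $m=0$, then $R=F$ and $L_K=\varnothing$.

\begin{lemma}\label{lem:block}
Let $R$ be a block over $F$, with dual simplex $\sigma$, and let $v$ be as in \eqref{eq:cone}.
\begin{itemize}
\item[$(i)$] For $1\le p\le n$ we have $\int_R|\nabla v|^p\le C_R\int_F|\nabla v|^p$. If the centers of the flag are barycenters, then $C_R\le C\ell^m$.
\item[$(ii)$] Suppose that $v|_F$ is the $0$-homogeneous extension, from $b_F$, of a Lipschitz map on $\partial F$ of class $\gamma$. For every $\eta>0$ we can modify $v$ inside $R$, keeping its trace on $\partial R$, so that $v\in W^{1,p}(R;N)$ for all $p<n$ and
\[
\limsup_{p\to n^-}\E_p(v,R)\le\|\gamma\|\Ha^m(\sigma)+\eta .
\]
\end{itemize}
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:cone}, the gradient is at most $C|\nabla v(y)|/(1-s)$ and the volume element is at most $C(1-s)^n$. This gives $(i)$, and the bound on $C_R$ follows by scaling.

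For $(ii)$, take orthogonal coordinates $(x',x'')\in\R^n\times\R^m$ with $\sigma\subset\{x'=0\}$. A point of $R$ can be written as $\xi+x_\sigma$, where $\xi=(1-s)(y-b_F)$ is parallel to $F$ and $x_\sigma=(1-s)b_F+sl\in\sigma$. The value of $v$ depends only on the direction of $\xi$, and $\xi\mapsto x'$ is a linear isomorphism. Hence $v=f(x'/|x'|)$ on $R$, where $f$ is Lipschitz and its class has norm $\|\gamma\|$.

Fix $\delta>0$. Take an optimal resolution $(\gamma_i)$ of the class of $f$, and Lipschitz maps $f_i\in\gamma_i$ with $\sum_i\int|\nabla f_i|^n\le\|\gamma\|+\delta$. There is a Lipschitz map $V$ on a perforated unit ball, with boundary values $f$ and $f_i$. Extend it $0$-homogeneously into the holes. Then
\[
\lim_{p\to n^-}\E_p(V,B_1)=\sum_i\int_{\Sp^{n-1}}|\nabla f_i|^n\le\|\gamma\|+\delta .
\]
Let $h(x''):=\delta\dist(x'',\partial\sigma)$, or $h:=\delta$ if $m=0$. The relative interior of $\sigma$ lies in the interior of the convex set $R$. So, for small $\delta$, the set $\mathcal U:=\{x''\in\sigma,\ |x'|<h(x'')\}$ lies in the interior of $R$. We replace $v$ by $V(x'/h(x''))$ in $\mathcal U$. Since $|\nabla h|\le\delta$,
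\[
\E_p(v,\mathcal U)\le(1+\delta)^p\,\E_p(V,B_1)\int_\sigma h^{n-p}\,dx'' .
\]
The right-hand side has limit at most $(1+\delta)^n(\|\gamma\|+\delta)\Ha^m(\sigma)$.

On $R\setminus\mathcal U$ we have $|\nabla v|\le C/|x'|$. For $m\ge1$ we also have $\dist(x'',\partial\sigma)\le C|x'|$ there: for $x''\in\sigma$ this holds by the definition of $\mathcal U$, and otherwise $\dist(x'',\sigma)\le|\xi|\le C|x'|$. The function $\log\dist(\cdot,\partial\sigma)$ is locally integrable on $\R^m$, so $|\nabla v|\in L^n(R\setminus\mathcal U)$. The last conclusion is obvious for $m=0$. Hence this region does not contribute to the limit, and it remains to take $\delta$ small.
\end{proof}

\begin{prop}\label{prop:upper}
Let $c$ have finite mass, and let $\Sigma$ and $\vartheta$ be as in Section~\ref{sec:struct}. There are maps $u_p\in W^{1,p}(\Omega;N)$ with $c_{u_p}\to c$ and $\limsup_{p\to n^-}\E_p(u_p,\Omega)\le\int_\Sigma\vartheta\,d\Ha^m$.
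\end{prop}

\begin{proof}
Write $I:=\int_\Sigma\vartheta\,d\Ha^m$, and let $c=\lim_kc_{u_k}$. Fix finitely many pairs $(D,A)$, where $D$ is an $n$-simplex and $A\subset\Omega[D]$ is compact. Constants may depend on these pairs, on $c$ and on $\Omega$. For $\eta\in(0,1)$ we construct a map $u\in\bigcap_{p<n}W^{1,p}(\Omega;N)$ such that
\begin{equation}\label{eq:goal}
\limsup_{p\to n^-}\E_p(u,\Omega)\le I+C\eta,\qquad\int_A\rho\bigl(c_u(D+y),c(D+y)\bigr)\,dy\le C\eta
\end{equation}
for each of the pairs.

This is enough. A diagonal argument then gives maps $u_p$ with the required energy bound, whose charges converge to $c$ on rational simplices. By Proposition~\ref{prop:cpt}, every sequence $p\to n^-$ has a subsequence along which $c_{u_p}$ converges to a charge of finite mass. That charge equals $c$ by \eqref{eq:BV}.

\smallskip\noindent\emph{Step 1: choice of the grid.} Take $t<\eta^2$ so small that $D+A\subset\Omega_{-2t}$ for each pair. Let $\ell\ll t$ and $X$ be given by Proposition~\ref{prop:grid} with $\Omega'=\Omega_{-t}$. By \eqref{eq:rough}, the function $X_0(z):=\ell^m\sum_{F\in K}\|c(F)\|$ satisfies $\Av X_0\le C$.

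For each $D$, subdivide $\partial\Delta^n$ into at most $C\ell^{1-n}$ simplices, whose images have diameter at most a small multiple of $\ell$. The simplicial approximation theorem gives a simplicial map $\phi_D$ from this subdivision into the $(n-1)$-skeleton of $\ell\T$, at distance at most $C\ell$ from $D|_{\partial\Delta^n}$. Join the two maps by a piecewise affine homotopy, using the standard triangulation of each prism. Its $n$-simplices $S_i$ satisfy $\sum_i\Ha^n(S_i)\le C\ell$.

Let $\Gamma$ be the set of $y\in z+\ell\Z^d$ such that the cube $Q_y:=y+[0,\ell)^d$ meets $A$. Set
\[
X_{D,A}(z):=\sum_{y\in\Gamma}\Bigl(\ell^d\sum_i\|c(S_i+y)\|+\int_{Q_y}\rho\bigl(c(D+y'),c(D+y)\bigr)\,dy'\Bigr).
\]
By \eqref{eq:dom} and \eqref{eq:BV}, $\Av X_{D,A}\le C\ell$. Hence, on a set of $z$ of positive measure,
\begin{equation}\label{eq:choice}
X+\eta X_0+\ell^{-1/2}\sum_{(D,A)}X_{D,A}\le I+C\eta .
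\end{equation}
Along a subsequence and for almost every $z$, the classes $c_{u_k}$ converge to $c$ at each of the finitely many simplices $F\in K$, $S_i+y$ and $D+y$, and each $u_k$ is continuous on their boundaries. Fix such a $z$ satisfying \eqref{eq:choice}. Then fix $k$ so large that $\rho(c_{u_k},c)\le\eta$ at all these simplices. In particular $\|c_{u_k}\|=\|c\|$ there.

\smallskip\noindent\emph{Step 2: the map.} Use the centers given by Proposition~\ref{prop:grid}. On $K^{(n-1)}$, let $v$ be an $N$-valued Lipschitz map that is uniformly close to $u_k$, and hence homotopic to it. Call a face $F$ \emph{charged} if $c(F)\ne0$. Extend $v$ as a Lipschitz map to the uncharged faces, and $0$-homogeneously to the charged ones. Take the cone extension, and apply Lemma~\ref{lem:block}$(ii)$ in each block over a charged face. By Lemma~\ref{lem:block},
\[
\limsup_{p\to n^-}\E_p(v,K)\le\sum_{F\in K}\|c(F)\||F^*|+\eta\le I+C\eta .
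\]
We set $u:=v\circ\Phi_{-t}$ on $\Omega$. This changes the energy by a factor of at most $1+Ct$, so the first inequality in \eqref{eq:goal} holds.

\smallskip\noindent\emph{Step 3: the charge of the map.} For $y\in\Gamma$ and $y'\in Q_y$, let $W$ be the open $C\ell$-neighborhood of $\bigcup_{0\le s\le t}\Phi_{-s}(\partial D+y')$. It lies in $K$, and the spheres $\Phi_{-t}(\partial D+y')$ and $\phi_D+y$ are homotopic in $W$.

Call $y'$ \emph{exceptional} if $W$ meets a $d$-simplex that has a charged face. In that case $\partial D+y'$ meets one of $C(1+t/\ell)$ balls of radius $C\ell$ determined by that face. Each ball is met by a set of translates of measure at most $C\ell^{m+1}$, and there are at most $X_0/(a\ell^m)$ charged faces. By \eqref{eq:choice} we have $X_0\le C/\eta$. So the exceptional points have measure at most $C(t+\ell)X_0\le C\eta$.

If $y'$ is not exceptional, then $v$ is continuous on $W\setminus L_K$. For almost every $y'$, both spheres avoid $L_K$. Since $L_K$ has codimension $n+1$, general position shows that they are homotopic in $W\setminus L_K$. Therefore
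\[
c_u(D+y')=[v\circ(\phi_D+y)]=[u_k\circ(\phi_D+y)].
\]
By \eqref{eq:prism}, the last class is $c_{u_k}(D+y)$ unless $\sum_i\|c(S_i+y)\|\ge a$. Summing over $y\in\Gamma$, we bound the integral in \eqref{eq:goal} by $C\eta+CX_{D,A}$. Since $X_{D,A}\le C\sqrt\ell\le C\eta$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part $(i)$ follows from Proposition~\ref{prop:cpt}: along any further subsequence, a weak limit of the energy densities dominates $c$.

Now let $\mathbf M(c)<+\infty$, and take the maps of Proposition~\ref{prop:upper}. By Proposition~\ref{prop:cpt}, a weak limit $\tilde\mu$ of their energy densities dominates $c$, and $\tilde\mu(\Omega)\le\int_\Sigma\vartheta\,d\Ha^m$. Proposition~\ref{prop:least} forces $\tilde\mu=\vartheta\Ha^m\mres\Sigma$, and shows that this is the least dominating measure. This proves $(iii)$. It also gives $\mathbf M(c)=\int_\Sigma\vartheta\,d\Ha^m$, and hence $(ii)$.
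\end{proof}

\subsection{Boundary value problems}

Let $U:=\Omega_{t_0}$. We consider data $g$ that are the trace on $\partial\Omega$ of a map $\bar g\in\bigcap_{p<n}W^{1,p}(U\setminus\overline\Omega;N)$ such that
\begin{equation}\label{eq:G}
\omega(t):=\limsup_{p\to n^-}\E_p(\bar g,\Omega_t\setminus\overline\Omega)\quad\text{is finite for $t=t_0$ and tends to $0$ as }t\to0^+ .
\end{equation}
Maps in $W^{1,p}_g(\Omega;N)$, that is, maps with trace $g$, are extended to $U$ by $\bar g$. Let $\mathcal C_g$ be the set of charges of finite mass in $U$ that are limits of $c_{u_k}$, with $u_k\in W^{1,q_k}_g(\Omega;N)$ and $q_k\in(n-1,n)$.

\begin{rem}
Condition \eqref{eq:G} holds if $(n-p)\int_{\partial\Omega}|\nabla g|^p$ stays bounded as $p\to n^-$. It suffices to extend $g$ constantly along the flow.

It also holds in the setting of \cite{CLOO}, where $N$ is $(n-2)$-connected and $g\in W^{1-1/n,n}$. Take a bounded $\R^\nu$-valued extension $\hat g\in W^{1,n}$, and let $\bar g=\varrho_y\circ\hat g$, where $\varrho_y$ are the retractions of \cite{HL87,CO1}. They satisfy $|\nabla\varrho_y(\xi)|\le C/\dist(\xi-y,\mathcal X)$, with $\mathcal X$ contained in finitely many planes of codimension $n$. Push the measure $(1+|\nabla\hat g|^n)\,dx\mres(\Omega_t\setminus\Omega)$ forward by $\hat g$, and project it along each of these planes. Then $\omega(t)$ is bounded by a constant times the sum of the maximal functions of the resulting measures, evaluated at translated projections of $y$. The weak $(1,1)$ inequality gives \eqref{eq:G} for almost every $y$.
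\end{rem}

\begin{teo}\label{thm:bvp}
Let $n$, $m$, $\Omega$ and $N$ be as in Theorem~\ref{main}, and assume \eqref{eq:G}.
\begin{itemize}
\item[$(i)$] (Compactness and $\Gamma$-liminf inequality) Let $p_k\to n^-$, and let $u_k\in W^{1,p_k}_g(\Omega;N)$ have bounded energy. Along a subsequence, $c_{u_k}\to c\in\mathcal C_g$ in $U$, and the measures $(n-p_k)|\nabla u_k|^{p_k}dx\mres\Omega$ converge weakly on $\overline\Omega$ to a measure $\mu\ge|c|\mres\overline\Omega$.
\item[$(ii)$] ($\Gamma$-limsup inequality) For every $c\in\mathcal C_g$ there are $u_p\in W^{1,p}_g(\Omega;N)$ with $c_{u_p}\to c$ in $\Omega$ and $\limsup_{p\to n^-}\E_p(u_p,\Omega)\le|c|(\overline\Omega)$.
\item[$(iii)$] (Minimizers) Suppose that $W^{1,q}_g(\Omega;N)\ne\varnothing$ for some $q\in(n-1,n)$. Then $\E_p$ has a minimizer $u_p$ in $W^{1,p}_g(\Omega;N)$ for all $p\in(n-1,n)$, and
\[
\lim_{p\to n^-}\E_p(u_p,\Omega)=\min_{c\in\mathcal C_g}|c|(\overline\Omega).
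\]
For these maps, every limit $c$ in $(i)$ attains the minimum, and $\mu=|c|\mres\overline\Omega$.
\end{itemize}
\end{teo}

In $(ii)$ the convergence is asserted only inside $\Omega$, as it is in \cite{CLOO}, although the mass on $\partial\Omega$ is counted.

\begin{proof}
For $(i)$, apply Proposition~\ref{prop:cpt} in $U$. By \eqref{eq:G}, the limit of the exterior energy densities vanishes on $\overline\Omega$.

For $(ii)$, fix pairs $(D,A)$ in $\Omega$, a number $\eta>0$, and a sequence $p_i\to n^-$. It suffices to find $u\in\bigcap_{p<n}W^{1,p}_g(\Omega;N)$ satisfying \eqref{eq:goal}, with $I=|c|(\overline\Omega)$ and with the limsup replaced by $\liminf_i$. Indeed, since $(p_i)$ is arbitrary, the infimum of $\E_p$ among maps satisfying the second condition in \eqref{eq:goal} then has limsup at most $I+C\eta$. The diagonal argument of Proposition~\ref{prop:upper} now applies.

Take $t<\eta^2$ so small that $D+A\subset\Omega_{-9t}$ and $|c|(\Omega_{5t}\setminus\overline\Omega)+\omega(5t)<\eta$. Apply Proposition~\ref{prop:grid} in $\Omega_{5t}$, with $\Omega'=\Omega_{3t}$ and $\ell\ll t$. Call an $n$-face \emph{inner} if it lies in $\Omega_t$, and \emph{outer} otherwise. Reset the center of every simplex not contained in $\Omega_t$ to its barycenter. This increases $\sum\|c(F)\||F^*|$ by at most $CX_1$, where
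\[
X_1:=\ell^m\sum_{F}\|c(F)\|,\qquad\text{and we also set}\qquad X_2:=\liminf_i\,(n-p_i)\sum_{\dim\tau\ge n-1}\ell^{d-\dim\tau}\int_\tau|\nabla\bar g|^{p_i}.
\]
Both sums run over simplices of $K$ that are disjoint from $\overline{\Omega_{t/2}}$. By \eqref{eq:rough} and Fatou's lemma, $\Av(X_1+X_2)\le C\eta$. We choose $z$ and $k$ as in Step~1 of Proposition~\ref{prop:upper}, adding a suitable multiple of $X_1+X_2$ to the left-hand side of \eqref{eq:choice}. For almost every $z$, the map $\bar g$ is $W^{1,p}$ on these simplices for all $p<n$.

Let $\pi_N$ be the nearest point projection onto $N$. Let $f$ be an $N$-valued Lipschitz map, uniformly close to $u_k$ on $K^{(n-1)}$. Let $\chi$ be a Lipschitz cutoff equal to $1$ on $\Omega_t$ and to $0$ outside $\Omega_{2t}$. We define $v$ as follows.
\begin{itemize}
\item On $K^{(n-1)}$, we set $v:=\pi_N(\chi f+(1-\chi)u_k)$. On $\partial K$ and outside $K$, we set $v:=\bar g$.
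\item On the inner faces, we extend $v$ as in Proposition~\ref{prop:upper}.
\item On an outer face $F\not\subset\partial K$, we put a rescaled copy of $\bar g|_F$ in the concentric face of half the size. In the remaining shell we use the homotopy $\pi_N(s\chi f+(1-s\chi)\bar g)$, $s\in[0,1]$.
\item On the simplices of dimension larger than $n$ that are not in $\partial K$, we take the cone extension. We then apply Lemma~\ref{lem:block}$(ii)$ over the charged inner faces.
\end{itemize}
On an outer face we have
\[
\int_F|\nabla v|^p\le C\int_F|\nabla\bar g|^p+C\ell\int_{\partial F}|\nabla\bar g|^p+O(1),
\]
where $C$ is universal and the last term is bounded as $p\to n^-$. In the $d$-simplices that do not meet $\partial K$, we use Lemma~\ref{lem:block}. In the others all $n$-faces are outer, and we iterate the inequality $\int_\tau|\nabla v|^p\le C\ell\int_{\partial\tau}|\nabla v|^p$, valid for cone extensions when $\dim\tau>n$. We obtain
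\[
\liminf_i\E_{p_i}(v,\Omega_{4t})\le X+C(X_1+X_2)+C\eta\le|c|(\overline\Omega)+C\eta .
\]

Finally, set $u:=v\circ\Phi_{8t}$ on $\Omega_{-4t}$, and $u(\Phi_{-s}(x)):=\bar g(\Phi_s(x))$ for $x\in\partial\Omega$ and $0<s<4t$. The two definitions agree on $\partial\Omega_{-4t}$, and $u$ has trace $g$. The collar contributes at most $C\omega(5t)$ to the limit energy. Step~3 of Proposition~\ref{prop:upper} applies with $\Phi_{8t}$ in place of $\Phi_{-t}$, because it involves only inner faces. This proves $(ii)$.

For $(iii)$, apply the same construction to a single map in $W^{1,q}_g(\Omega;N)$ in place of $u_k$. Use any small $t$ and $\ell\ll t$, barycenters as centers, and a generic $z$ with $X_2<+\infty$. The result belongs to $W^{1,p}_g(\Omega;N)$ for every $p<n$, and has bounded energy along a subsequence of any given sequence $p_i\to n^-$. So minimizers exist by the direct method, and their energies are bounded. For any limit $(c,\mu)$ in $(i)$ and any $c'\in\mathcal C_g$, parts $(i)$ and $(ii)$ give
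\[
|c|(\overline\Omega)\le\mu(\overline\Omega)\le|c'|(\overline\Omega).
\]
Taking $c'=c$ gives $\mu=|c|\mres\overline\Omega$, and all the assertions follow.
\end{proof}

\subsection{Flat chains}

Assume that $\pi_1(N)$ acts trivially on $G=\pi_{n-1}(N)$. Then $\widehat\Pi=\Pi=G$ is a discrete normed abelian group, and the class of a map on the boundary of a cell is additive under subdivision.

Flat chains in $\Omega$ are flat chains in $\R^d$ modulo those supported outside $\Omega$. They are complete for the quotient norm $\F_\Omega$, and $\M_\Omega$ is lower semicontinuous. We use the following facts; see \cite{Fl,Wh99,CO1}.
\begin{itemize}
\item[(a)] The intersection index $S\cdot(D+z)\in G$ is defined for almost every $z$, and it satisfies $\int_{\Omega[D]}\|S\cdot(D+z)\|\,dz\le C_D\F_\Omega(S)$. If $S$ has finite mass, the index satisfies \eqref{eq:dom} with the mass measure of $S$. Both inequalities follow from the area formula for polyhedral chains, and by approximation in general.
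\item[(b)] (Deformation theorem) For the cubical grid of side $\ell$ translated by $z$, let $P_{\ell,z}S:=\sum_F(S\cdot F)F^*$. Here $F$ runs over the $n$-faces and $F^*$ is the dual $m$-cube. The average over $z$ of $\F(S-P_{\ell,z}S)$ tends to $0$ with $\ell$. In particular, a chain is determined by its indices. If $S$ is a polyhedral cycle at distance at least $\ell/4$ from the $(n-1)$-skeleton, then $\F(S-P_{\ell,z}S)\le C\ell\,\M(S)$, and this estimate is local.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Extend $u$ by reflection to a fixed smooth neighborhood $U$ of $\overline\Omega$. This multiplies the energy by at most a constant.

For small dyadic $\ell$ and $z\in[0,1)^d$, set $P_{\ell,z}u:=\sum_{F\subset U}c_u(F)F^*$. By additivity, this is a cycle near $\overline\Omega$, and there it coincides with $P_{\ell,z}(P_{\ell/2,z}u)$. By (b),
\[
\F_\Omega(P_{\ell,z}u-P_{\ell/2,z}u)\le C\ell^{m+1}\sum_F\|c_u(F)\|,
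\]
where the sum runs over the faces of the finer grid.

Let $\ep:=n-p\le1/(4m+4)$ and $\beta:=(m+1)/(m+\frac12)$, so that $(1-\ep)^{-2}\le\beta$. Corollary~\ref{cor:zero}$(ii)$, rescaled, gives
\[
\|c_u(F)\|^{1/\beta}\le C\ep\ell^{-\ep}\Bigl(\int_F|\nabla u|^p+\ell\int_{\partial F}|\nabla u|^p\Bigr).
\]
The function $s\mapsto s^{1/\beta}$ is subadditive. Averaging over $z$, we get
\[
\int\F_\Omega(P_{\ell,z}u-P_{\ell/2,z}u)^{1/\beta}dz\le C\ell^{\frac{m+1}\beta-m-\ep}\E_p(u,U)\le C\ell^{1/4}\E_p(u,U).
\]
Hence $S_z(u):=\lim_{\ell\to0}P_{\ell,z}u$ exists for almost every $z$, and
\begin{equation}\label{eq:flat}
\int\F_\Omega\bigl(S_z(u)-P_{\ell,z}u\bigr)^{1/\beta}dz\le C\ell^{1/4}\E_p(u,U),
\end{equation}
with $C$ independent of $p$.

Suppose that maps $u_k$ have bounded energy in $U$ and that $c_{u_k}$ converges in $U$. For fixed $\ell$, the chains $P_{\ell,z}u_k$ and $P_{\ell,z}u_{k'}$ coincide outside a set of $z$ whose measure tends to $0$ as $k,k'\to+\infty$. By \eqref{eq:flat}, the sequence $S_z(u_k)$ is then Cauchy in measure with respect to $z$. Likewise, $S_z(u_k)\to S_z(u)$ in measure if $u_k\to u$ strongly in $W^{1,p}(U)$.

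Maps that are continuous outside a finite complex of smooth $m$-simplices are dense in $W^{1,p}(U;N)$; see \cite[Theorem~2]{Be} and \cite[Section~6]{HaLi}. For such a map, let $S(u)$ be the sum of these simplices, with the linking classes as coefficients. Its indices are given by $c_u$, and $S_z(u)=S(u)$ by (b). By density and (a), for every $u$ the cycle $S_z(u)$ is independent of $z$ and has indices $c_u$. This defines $S(u)$, and uniqueness follows from (b).

If $\E_{p_k}(u_k,\Omega)$ is bounded, Proposition~\ref{prop:cpt} in $U$ and the Cauchy property give a subsequence with $S(u_k)\to S$ and $c_{u_k}\to c$. By (a), the indices of $S$ are given by $c$. The same reasoning shows that the maps $u_p$ of Proposition~\ref{prop:upper}, constructed for $c$, satisfy $S(u_p)\to S$.

The cycle $S(u_p)$ is explicit. Up to the diffeomorphism $\Phi_t$, it consists of $\delta$-Lipschitz graphs over the dual simplices, with the coefficients $\gamma_i$ of Lemma~\ref{lem:block}. Since $\sum_i\|\gamma_i\|\le\|\gamma\|$ for an optimal resolution, its mass is at most $\mathbf M(c)+o(1)$. So $\M_\Omega(S)\le\mathbf M(c)$, and $(i)$ follows from Theorem~\ref{main}$(i)$.

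Conversely, let $S$ have finite mass and be a flat limit of cycles $S(u)$. By (a), its indices form a charge $c$ with $\mathbf M(c)\le\M_\Omega(S)$. The maps of Theorem~\ref{main}$(ii)$ then have the required properties.

Finally, let $S=\partial R$ in $\Omega$. By (b), $R$ is a flat limit of $(m+1)$-chains $R_j$ carried by dual cubical grids. Define $u_j$ to be constant on the $(n-2)$-skeleton of the grid. On each $(n-1)$-face, let it be a Lipschitz map whose class, with the appropriate orientation, is the coefficient of $R_j$ on the dual cube. Extend it $0$-homogeneously to the cells of higher dimension. Then $u_j\in W^{1,p}$ for all $p<n$, and $S(u_j)=\partial R_j\to S$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
The space $W^{1,n-1/2}(\Sp^{n-1})$ embeds compactly into $C^0$, and uniformly close maps into $N$ are homotopic. Hence maps of small energy are null-homotopic, and maps of bounded energy lie in finitely many classes. Every resolution of a nontrivial class contains a nontrivial class, and trivial classes can be deleted from a resolution. So a resolution of total energy at most $\Lambda$ can be taken to consist of at most $\Lambda/a$ classes from a fixed finite set. This proves $(i)$.

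For the same reason, $(ii)$ follows once we show that $\liminf_{p\to n^-}e_p(\gamma)\ge e_n(\gamma)$ for each $\gamma$. Along a sequence realizing the liminf, almost minimizers subconverge to some $f\in\gamma$, uniformly and weakly in every $W^{1,q}$ with $q<n$. Use lower semicontinuity and H\"older's inequality, and then let $q\to n$. This gives $\int|\nabla f|^n\le\liminf e_p(\gamma)$. The map $f$ can be approximated, uniformly and in $W^{1,n}$, by Lipschitz maps into $N$. So $e_n(\gamma)\le\int|\nabla f|^n$.

For $(iii)$, let $\ep=n-p$, and let $f$ be a map of nontrivial class with $\int|\nabla f|^p=e\ge a$. By Morrey's inequality, its oscillation on balls of radius $r$ is at most $C(r^{1-\ep}e)^{1/p}$. Take $r=\kappa e^{-1/(1-\ep)}$, with $\kappa=\kappa(n,N)$ small. Mollify $f$ at scale $r$ and project onto $N$. This gives a map $\tilde f$, homotopic to $f$, with $|\nabla\tilde f|\le C/r$ and $\int|\nabla\tilde f|^p\le Ce$. Hence
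\[
\int|\nabla\tilde f|^n\le Cr^{-\ep}e\le Ce^{1/(1-\ep)}.
\]
We conclude by summing over a resolution, since $s\mapsto s^{1/(1-\ep)}$ is superadditive.
\end{proof}

\end{document}
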